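\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{anyprop}{Anyprop}[section]
\newtheorem{theorem}[anyprop]{Theorem}
\newtheorem{lemma}[anyprop]{Lemma}
\newtheorem{corollary}[anyprop]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[anyprop]{Example}
\newtheorem{remark}[anyprop]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\lto}{\longrightarrow}

\numberwithin{equation}{section}

\begin{document}

\title[WLP of Artinian reductions of monomial complete intersections]
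{The weak Lefschetz property of Artinian reductions of monomial complete intersections in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over an algebraically closed field of characteristic $p>0$ we consider the Artinian complete intersections, in any number of variables, whose generators are products of powers of general linear forms. These are the general Artinian reductions of the monomial complete intersections of arbitrary Krull dimension. We decide their weak Lefschetz property by an explicit inequality in $p$ and the exponents. The case of Krull dimension zero is the theorem of H. Brenner and A. Kaid together with its recent extension by Kyomuhangi, Marangone, Raicu and Reed and by LaClair. Our proof is independent of these results and turns a relation among the generators into a pencil of binary forms. As a corollary we also decide the strong Lefschetz property.
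\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and let $R=K[X_1,\ldots,X_m]$ with $m\geq 3$. We fix a partition $\{1,\ldots,N\}=B_1\cup\ldots\cup B_m$ into nonempty blocks and a vector $\bd=(d_1,\ldots,d_N)$ of positive integers. General linear forms $\ell_1,\ldots,\ell_N\in R_1$ then define an Artinian complete intersection
\begin{equation}
\label{algebra}
A=R/(F_1,\ldots,F_m),\qquad F_i=\prod_{\nu\in B_i}\ell_\nu^{d_\nu}.
\end{equation}
Equivalently, $A$ is the quotient of the monomial complete intersection
$$K[Y_1,\ldots,Y_N]\Big/\Big(\prod_{\nu\in B_1}Y_\nu^{d_\nu},\ldots,\prod_{\nu\in B_m}Y_\nu^{d_\nu}\Big)$$
by $N-m$ general linear forms. Up to unused variables, every regular sequence of monomials has this shape. One says that $A$ has the \emph{weak Lefschetz property} (WLP) if a general linear form $\ell$ induces maps $A_{t-1}\to A_t$ of maximal rank for all $t$. If the same holds for all powers of $\ell$, then $A$ has the \emph{strong Lefschetz property}.

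For $N=m$ we get $A\cong R/(X_1^{d_1},\ldots,X_m^{d_m})$. In characteristic zero this algebra has both properties by R. Stanley \cite{stanley}, and the case $N>m$ follows by specialization (for products of special linear forms see \cite{jmmw}). In characteristic $p>0$, H. Brenner and A. Kaid \cite{brennerkaid} used the syzygy gap theorem of C. Han \cite{han,monsky} to decide the WLP for $N=m=3$ and equal exponents; see also \cite{lizanello}. A. Kustin and A. Vraciu \cite{kustinvraciu} treated equal exponents for $N=m\geq4$. After further partial results \cite{cook,lundqvistnicklasson,vraciu}, the case $N=m$ was recently settled for all exponents by A. Kyomuhangi, E. Marangone, C. Raicu and E. Reed \cite{kmrr} and by A. LaClair \cite{laclair}. The first proof goes through the cohomology of the incidence correspondence and the second through the graded Han--Monsky ring. Both are tied to the description of $A$ as a tensor product of algebras in one variable, which is lost for $N>m$. For $m=3$ and $N>3$ the relevant syzygy gaps are of the kind studied by P. Teixeira \cite{teixeira}.

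In this paper we decide the WLP of \eqref{algebra} for all $m$, $N$, $\bd$ and $p$. We show in Theorem \ref{maintheorem} that it fails if and only if
$$\sum_{\nu=1}^N|d_\nu-qe_\nu|<(m-2)(q-1)$$
for some power $q$ of $p$ and some $(e_1,\ldots,e_N)\in\NN^N$ with the following property: the $m$ numbers $\big(\sum_{\nu\in B_i}e_\nu\big)-1$ are nonnegative, their sum is even, and none of them exceeds half of this sum. For $N=m$ this is the criterion of \cite{kmrr,laclair} in the form given by LaClair, and we obtain a new proof of it. We also compute the top degree of $A/\ell A$ and decide the strong Lefschetz property (Corollary \ref{slp}). Corollaries \ref{threevariables} and \ref{equalexponents} cover equal powers of general forms of higher degree when $m=3$ or $m$ is even. We do not have a complete criterion for irreducible factors of higher degree when $m\geq4$.

That the inequality forces the WLP to fail is shown with the Frobenius map, as in \cite{monsky,kustinvraciu,laclair}. The main ingredient for the converse is Theorem \ref{penciltheorem}. We identify a hyperplane in $\PP^{m-1}$ with a symmetric power of $\PP^1$ and attach the linear forms to points of $\PP^1$. Then every non-Koszul relation produces a pencil of binary forms of the same degree. The separable pencils are controlled by a deformation argument which follows B. Osserman \cite{osserman}, and the inseparable ones account for the powers of $p$. Our use of the Eagon--Northcott complex to find multisecant lines is in the spirit of \cite{glp}. The link between relations and pencils has models in the work of I. Scherbak \cite{scherbak} on tensor products of $\mathfrak{sl}_2$-modules and in Green's conjecture for cuspidal curves \cite{afprw}.

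\section{A characterization of the WLP for products of powers of general linear forms}

From now on $K$ has characteristic $p>0$, and $q$ always denotes a power $p^a$ with $a\geq0$. We write $x_+=\max(x,0)$.

Let $Q$ be a polynomial ring in $m-1$ variables over $K$. We call a sequence $G=(G_1,\ldots,G_m)$ of forms of positive degrees $D_1,\ldots,D_m$ in $Q$ \emph{admissible} if any $m-1$ of them form a regular sequence. We denote by $\rho(G)$ the largest degree in which $Q/(G_1,\ldots,G_m)$ is nonzero, and we set
$$s:=\sum_{i=1}^m(D_i-1),\qquad \mu(G):=s+1-\rho(G).$$
The first lemma shows that $\mu(G)$ is the least degree of a non-Koszul relation and that it governs the WLP.

\begin{lemma}
\label{muvswlp}
Let $G$ be admissible.
\begin{enumerate}
\item Fix $i$ and let $C=Q/(G_j:j\neq i)$. Then $\mu(G)$ is the least $k$ for which the multiplication map $G_i:C_{k-D_i}\to C_k$ is not injective.
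\item Let $A=R/(F_1,\ldots,F_m)$ be any Artinian complete intersection, and suppose that $G$ is the image of $(F_1,\ldots,F_m)$ in $Q=R/(\ell)$. Then $\ell:A_{t-1}\to A_t$ has maximal rank for all $t$ if and only if $2\mu(G)\geq s+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $C$ is Gorenstein with socle degree $s-D_i+1$. So the map in question is dual to $G_i:C_{s+1-k-D_i}\to C_{s+1-k}$, whose cokernel is $(Q/(G_1,\ldots,G_m))_{s+1-k}$.

(2) The algebra $A$ is Gorenstein with socle degree $s$, and its Hilbert function is unimodal. For $t>s/2$ maximal rank therefore means surjectivity, and the remaining maps are dual to some of these. Hence the condition is $2\rho(G)\leq s$.
\end{proof}

In the situation of (2) the sequence $G$ is admissible whenever $\ell$ is general. We next collect three estimates for $\mu$.

\begin{lemma}
\label{estimates}
Let $G$ be admissible.
\begin{enumerate}
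\item If $s$ is even and $D_i\leq s/2+1$ for all $i$, then $\mu(G)\leq s/2+1$.
\item We have $\mu(G_1^q,\ldots,G_m^q)\leq q\mu(G)$.
\item Let $G'$ be an admissible sequence obtained from $G$ by multiplying one $G_i$ by a form $f$. Then $\mu(G')\leq\mu(G)+\deg f$. If $f$ divides $G_i$, then also $\mu(G)\leq\mu(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=(G_j:j\neq i)$ and $C=Q/J$, where $i$ is arbitrary in (1) and (2).

(1) Let $t=s/2$. The dimension of $(C/G_iC)_t$ is at least $\dim C_t-\dim C_{t-D_i}$, which is the coefficient of $z^t$ in
$$(1-z)\prod_{j=1}^m(1+z+\ldots+z^{D_j-1}).$$
By the Jacobi--Trudi formula this coefficient counts the semistandard tableaux of shape $(t,t)$ with $D_j-1$ entries equal to $j$ for each $j$. Since $D_j-1\leq t$, we get such a tableau by inserting the entries in increasing order, row by row. Thus $\rho(G)\geq t$.

(2) If $h\notin J$ and $G_ih\in J$, then $G_i^qh^q\in J^{[q]}$. Moreover $h^q\notin J^{[q]}$, because the Frobenius map of $Q$ is faithfully flat. Now apply Lemma \ref{muvswlp}(1).

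(3) The first inequality says that $\rho(G')\geq\rho(G)$, which is clear. For the second let $h\in C$ be homogeneous and nonzero with $fG_ih=0$. If $fh\neq0$, then $fh$ is a nonzero element killed by $G_i$. If $fh=0$, then $G_ih=0$ since $f$ divides $G_i$. In both cases $\mu(G)\leq\deg h+\deg f+D_i$, and the claim follows from Lemma \ref{muvswlp}(1).
\end{proof}

We now fix the blocks $B_1,\ldots,B_m$ and the vector $\bd\in\NN_+^N$. For $\be\in\NN^N$ we set
$$|\be|:=\sum_{\nu=1}^Ne_\nu,\qquad |\be|_i:=\sum_{\nu\in B_i}e_\nu,\qquad \kappa(\be):=\frac{|\be|-m+2}{2}.$$
The role of the odd lattice points in Han's theorem is played by the set
$$L:=\{\be\in\NN^N:\ \kappa(\be)\text{ is an integer and }1\leq|\be|_i\leq\kappa(\be)\text{ for all }i\}.$$
It is nonempty, as it contains every $\be$ with $|\be|_1=\ldots=|\be|_m=1$. We define
$$\mu^*(\bd):=\min\Big\{q\kappa(\be)+\sum_{\nu=1}^N(d_\nu-qe_\nu)_+:\ q=p^a,\ a\geq 0,\ \be\in L\Big\}.$$
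Let $s=|\bd|-m$ and let $\td(\bd,q\be)=\sum_\nu|d_\nu-qe_\nu|$ be the taxi-cab distance. From $2x_+=|x|+x$ we get
\begin{equation}
\label{taxicab}
2\Big(q\kappa(\be)+\sum_{\nu=1}^N(d_\nu-qe_\nu)_+\Big)=s+2+\td(\bd,q\be)-(m-2)(q-1).
\end{equation}
Given linear forms $\ell_1,\ldots,\ell_N\in Q_1$, we write $G(\be)$ for the sequence of the $m$ products $\prod_{\nu\in B_i}\ell_\nu^{e_\nu}$.

\begin{corollary}
\label{upperbound}
If $G(\bd)$ is admissible, then $\mu(G(\bd))\leq\mu^*(\bd)$.
\end{corollary}

\begin{proof}
Since all $d_\nu$ are positive, $G(\be)$ is admissible as soon as all $|\be|_i$ are positive. Let $\be\in L$ and let $\be'$ be the componentwise maximum of $\bd$ and $q\be$. Parts (1) and (2) of Lemma \ref{estimates} give $\mu(G(q\be))\leq q\kappa(\be)$. Part (3), applied to one linear factor at a time, gives
\[\mu(G(\bd))\leq\mu(G(\be'))\leq\mu(G(q\be))+\sum_{\nu=1}^N(d_\nu-qe_\nu)_+.\qedhere\]
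\end{proof}

To prove the opposite inequality we choose special linear forms. Let $S=K[x,y]$ and $n:=m-2$. For a vector space or vector bundle $V$ we denote by $\Gamma^jV=(\Sym^jV^*)^*$ the symmetric tensors in $V^{\otimes j}$. By the fundamental theorem on symmetric polynomials, the subring
$$Q=\bigoplus_{k\geq0}\Gamma^n(S_k)\subseteq S^{\otimes n}$$
is a standard graded polynomial ring in $n+1=m-1$ variables. It is the coordinate ring of the $n$-th symmetric power of $\PP^1$. A binary form $g$ of degree $k$ gives the form $g^{\otimes n}\in Q_k$, and this construction is multiplicative. The form $g^{\otimes n}$ vanishes at an unordered $n$-tuple of points if and only if one of the points is a root of $g$. Hence $(g_1^{\otimes n},\ldots,g_m^{\otimes n})$ is admissible whenever $g_1,\ldots,g_m$ are pairwise coprime of positive degrees.

By a \emph{pencil of degree $k$ through $g_1,\ldots,g_m$} we mean a two-dimensional subspace of $S_k$ which contains a nonzero multiple of each $g_i$. The following theorem and its proof are valid in every characteristic.

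\begin{theorem}
\label{penciltheorem}
Let $g_1,\ldots,g_m\in S$ be pairwise coprime forms of positive degrees $D_1,\ldots,D_m$, and let $k=\mu(g_1^{\otimes n},\ldots,g_m^{\otimes n})$. Then there exists a pencil of degree $k$ through $g_1,\ldots,g_m$.
\end{theorem}

\begin{proof}
Let $C=Q/(g_1^{\otimes n},\ldots,g_{n+1}^{\otimes n})$. By Lemma \ref{muvswlp}(1) the map
$$g_m^{\otimes n}:C_{k-D_m}\lto C_k$$
is not injective. In particular $k\geq D_m$, and so $U:=(g_m)_k\subseteq S_k$ is nonzero. We assume that there is no pencil as in the statement, and we show that the dual map is surjective. This is a contradiction.

A linear functional on $Q_k=\Gamma^n(S_k)$ is the same as a form of degree $n$ on the vector space $S_k$, by evaluation on the tensors $v^{\otimes n}$. So $C_k^*$ is the space of forms of degree $n$ on $S_k$ which vanish on $(g_1)_k,\ldots,(g_{n+1})_k$. Multiplication by $g_m$ identifies $S_{k-D_m}$ with $U$, and it identifies $(g_i)_{k-D_m}$ with $U_i:=U\cap(g_i)_k$. Hence we have to prove:
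\begin{itemize}
\item[$(*)$] Every form $\varphi$ of degree $n$ on $U$ which vanishes on $U_1,\ldots,U_{n+1}$ extends to a form of degree $n$ on $S_k$ which vanishes on $(g_1)_k,\ldots,(g_{n+1})_k$.
\end{itemize}

For $1\leq i\leq n+1$ let $W_i=S_k/(g_i)_k$, and write $v_i\in W_i$ for the class of $v\in S_k$. The map $S_k\to\bigoplus_iW_i$ is injective. Indeed, a nonzero element of its kernel and a nonzero element of $U$ would lie in a pencil through $g_1,\ldots,g_m$. Let $W$ be its cokernel and let $\bar v_i\in W$ be the image of $v_i$. Then
\begin{equation}
\label{sumzero}
\bar v_1+\ldots+\bar v_{n+1}=0\qquad\text{for all }v\in S_k.
\end{equation}

\smallskip

\noindent\textbf{Step 1: An incidence scheme.} Consider the product
$$\mathbf{P}=\PP(U)\times\PP(W_1)\times\ldots\times\PP(W_{n+1})$$
of projective spaces of lines, with tautological line subbundles $\shL_0\subseteq U\otimes\shO$ and $\shL_i\subseteq W_i\otimes\shO$. Let $T\subseteq\mathbf{P}$ be the zero scheme of the natural map
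$$\shL_0\lto\bigoplus_{i=1}^{n+1}(W_i\otimes\shO)/\shL_i.$$
The points of $T$ are the tuples of lines $(Kv,w_1,\ldots,w_{n+1})$ with $v_i\in w_i$. In particular $T\to\PP(U)$ is surjective, and $v\mapsto v_i$ defines maps $\sigma_i:\shL_0\to\shL_i$ on $T$.

For $I\subseteq\{1,\ldots,n+1\}$ consider the points of $T$ at which exactly the $\sigma_i$ with $i\in I$ vanish, and suppose that there is such a point. Here $v$ is a multiple of $g_m\prod_{i\in I}g_i$, so it varies in a subspace of codimension $\sum_{i\in I}D_i$ in $U$. The line $w_i$ is determined by $v$ for $i\notin I$, and it varies in a projective space of dimension $D_i-1$ for $i\in I$. So this set of points has dimension $\dim\PP(U)-|I|$.

It follows that $T$ has the expected dimension $\dim\PP(U)$. Therefore $T$ is Cohen--Macaulay and $\shO_T$ is resolved by the Koszul complex. It also follows that the $\sigma_i$ which vanish at a given point form a regular sequence in its local ring. Consequently, a section of a line bundle on $T$ which is divisible by every $\sigma_i$ is divisible by $\sigma_1\cdots\sigma_{n+1}$.

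\smallskip

\noindent\textbf{Step 2: Line bundles on $T$.} Let $\shM=\shL_0^{j_0}\otimes\ldots\otimes\shL_{n+1}^{j_{n+1}}$ with all $j_i\geq0$ and $j:=j_0+\ldots+j_{n+1}\geq1$. We claim that
\begin{equation}
\label{linevanishing}
H^b(T,\shM)=0\qquad\text{for }b\geq j.
\end{equation}
The dual of $(W_i\otimes\shO)/\shL_i$ is $\Omega_{\PP(W_i)}(1)$. So the $a$-th term of the Koszul resolution of $\shM|_T$ is the direct sum of the bundles
$$\shO(-a-j_0)\boxtimes\Omega^{a_1}(a_1-j_1)\boxtimes\ldots\boxtimes\Omega^{a_{n+1}}(a_{n+1}-j_{n+1})$$
with $a_1+\ldots+a_{n+1}=a$. It suffices to show that these have no cohomology in degrees $\geq j+a$.

By Bott's formula, which holds in every characteristic \cite[Th\'eor\`eme 1.1]{deligne}, the group $H^b(\PP^r,\Omega^c(t))$ vanishes unless $b=0$ and $t>c$, or $b=c$ and $t=0$, or $b=r$ and $t<c-r$. Hence $\Omega^c(c-h)$ with $h\geq0$ has cohomology only in degrees $\leq h$. If $c=0$ and $h\geq1$, it has cohomology only in degrees $<h$. This strict case applies to the first factor if $a+j_0\geq1$. Otherwise all $a_i$ are zero and $j_i\geq1$ for some $i\geq1$, so it applies to another factor. The K\"unneth formula now gives \eqref{linevanishing}.

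\smallskip

\noindent\textbf{Step 3: A bundle of rank $n$.} Let $\shF=\shL_1\oplus\ldots\oplus\shL_{n+1}$ on $T$. Since $S_k\to\bigoplus_iW_i$ is injective, $(\sigma_1,\ldots,\sigma_{n+1})$ makes $\shL_0$ a subbundle of $\shF$. The quotient $\shE=\shF/\shL_0$ has rank $n$. We claim that for $j,c\geq0$
\begin{equation}
\label{bundlevanishing}
H^b(T,\Gamma^j\shE\otimes\shL_0^c)=0\qquad\text{whenever }b\geq j+c\geq1.
\end{equation}
The bundle $\Gamma^j\shF\otimes\shL_0^c$ is a direct sum of line bundles as in Step 2 with total exponent $j+c$. It maps onto $\Gamma^j\shE\otimes\shL_0^c$, and the kernel has a filtration with quotients $\Gamma^{j-a}\shE\otimes\shL_0^{c+a}$ for $1\leq a\leq j$. This filtration is dual to the usual filtration of $\Sym^j\shF^*$. So \eqref{bundlevanishing} follows from \eqref{linevanishing} by induction on $j$.

\smallskip

\noindent\textbf{Step 4: The absence of pencils.} The map $\shF\subseteq\bigoplus_iW_i\otimes\shO_T\to W\otimes\shO_T$ kills $\shL_0$ and induces a map $\shE\to W\otimes\shO_T$. This map is injective on every fiber. Otherwise there would be a point $(Kv,w_1,\ldots,w_{n+1})$ of $T$ and an element $u\in S_k\setminus Kv$ with $u_i\in w_i$ for all $i$. The plane spanned by $u$ and $v$ would then map into the line $w_i$, so it would meet $(g_i)_k$ nontrivially for every $i\leq n+1$. As it contains $v\in(g_m)_k$, it would be a pencil through $g_1,\ldots,g_m$.

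Thus $W^*\otimes\shO_T\to\shE^*$ is a surjection of vector bundles, and its Eagon--Northcott complex
$$\ldots\to\Lambda^{n+2}W^*\otimes\Gamma^2\shE\to\Lambda^{n+1}W^*\otimes\shE\to\Lambda^nW^*\otimes\shO_T\to\det\shE^*\to0$$
is exact \cite[Theorem A2.10]{eisenbud}. By \eqref{bundlevanishing} we have $H^j(T,\Gamma^j\shE)=0$ for all $j\geq1$. Hence the map
$$\Lambda^nW^*\lto H^0(T,\det\shE^*)$$
is surjective.

\smallskip

\noindent\textbf{Step 5: Proof of $(*)$.} Let $\tau:\shL_0^{\oplus n}\to\shE$ be the map induced by $\sigma_1,\ldots,\sigma_n$. In $\det\shF=\det\shE\otimes\shL_0$ we have
$$v_1\wedge\ldots\wedge v_n\wedge(v_1+\ldots+v_{n+1})=v_1\wedge\ldots\wedge v_{n+1},$$
which shows that $\det\tau=\sigma_1\cdots\sigma_{n+1}$.

Let $\varphi$ be as in $(*)$ and view it as a section of $\shL_0^{-n}$ on $T$. Since $\varphi$ vanishes on $U_i$, it lies in the ideal generated by the linear forms on $U$ which factor through $W_i$. On $T$ all these linear forms are divisible by $\sigma_i$. By Step 1 we can therefore write $\varphi=\psi\circ\det\tau$ with $\psi\in H^0(T,\det\shE^*)$. By Step 4 the section $\psi$ comes from an alternating form $\omega\in\Lambda^nW^*$. This means that
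$$\varphi(v)=\omega(\bar v_1,\ldots,\bar v_n)\qquad\text{for all }v\in U.$$
The right hand side defines a form of degree $n$ on the whole of $S_k$. It vanishes on $(g_i)_k$ for $i\leq n$ because there $v_i=0$, and it vanishes on $(g_{n+1})_k$ by \eqref{sumzero}. This proves $(*)$.
\end{proof}

It remains to bound the degree of a pencil when the roots of the $g_i$ are general. We begin with separable maps. The argument is the one used in \cite{osserman} for maps with prescribed ramification. In our situation several marked points may be required to have the same image.

\begin{lemma}
\label{separable}
Let $k\geq1$ and $\be\in\NN^N$ satisfy $\sum_{i=1}^m(|\be|_i-1)_+>2k-2$. Then for general points $P_1,\ldots,P_N\in\Aff^1$ there is no separable morphism $f:\PP^1\to\PP^1$ of degree $k$ with the following property: there exist $\lambda_1,\ldots,\lambda_m\in\PP^1$ such that $P_\nu$ has multiplicity exactly $e_\nu$ in $f^*(\lambda_i)$ for all $i$ and all $\nu\in B_i$.
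\end{lemma}

\begin{proof}
We discard the indices $\nu$ with $e_\nu=0$ and the blocks which become empty. Let $N'$ indices and $m'$ blocks remain, so that $|\be|-m'>2k-2$. The morphisms of degree $k$ form an open subset of $\PP^{2k+1}$, whose tangent space at $f$ is $H^0(f^*\shT_{\PP^1})\cong H^0(\shO(2k))$. Let
$$M\subseteq\PP^{2k+1}\times\Aff^{N'}\times(\PP^1)^{m'}$$
be the locally closed subscheme of all $(f,P,\lambda)$ as in the statement with distinct $P_\nu$. Its equations say that $f^*(\lambda_i)\geq e_\nu P_\nu$ for $\nu\in B_i$, and the other requirements are open. The group $\PGL_2(K)$ acts on $M$ through the target of $f$.

We compute the tangent space of $M$ at a point $(f,P,\lambda)$. Using the group action we may assume that all $\lambda_i$ are finite. Let $z$ be the coordinate on $\Aff^1$. Then the tangent space is the kernel of the linear map
\begin{align*}
H^0(f^*\shT_{\PP^1})\oplus K^{N'}\oplus K^{m'}&\lto\bigoplus_\nu\shO_{P_\nu}/(z-P_\nu)^{e_\nu},\\
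(\dot f,\dot P,\dot\lambda)&\longmapsto(\dot f+\dot P_\nu f'-\dot\lambda_i)_{i,\ \nu\in B_i}.
\end{align*}
Set $r_\nu=e_\nu$ if $p$ divides $e_\nu$, and $r_\nu=e_\nu-1$ otherwise. The derivative $f'$ vanishes at $P_\nu$ to order at least $r_\nu$, and to order exactly $r_\nu$ in the second case. Since $f$ is separable, the Hurwitz formula gives $\sum_\nu r_\nu\leq2k-2$. Hence $H^0(\shO(2k))$ maps onto $\bigoplus_\nu\shO_{P_\nu}/(z-P_\nu)^{r_\nu}$. The remaining elements $(z-P_\nu)^{e_\nu-1}$ with $p\nmid e_\nu$ are supplied by the terms $\dot P_\nu f'$. So the linear map is surjective, and
$$\dim M\leq2k+1+N'+m'-|\be|<N'+3.$$
The group $\PGL_2(K)$ acts freely on the points of every fiber of $M\to\Aff^{N'}$. Hence the image of this map has dimension less than $N'$.
\end{proof}

\begin{lemma}
\label{pencildegree}
Let $P_1,\ldots,P_N\in\Aff^1$ be general and let $g_i=\prod_{\nu\in B_i}(x-P_\nu y)^{d_\nu}$. Then every pencil through $g_1,\ldots,g_m$ has degree at least $\mu^*(\bd)$.
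\end{lemma}

\begin{proof}
We take the $P_\nu$ distinct and general in the sense of Lemma \ref{separable} for the finitely many pairs $(k,\be)$ with $k<\mu^*(\bd)$ and all $e_\nu\leq k$. Suppose that there is a pencil through $g_1,\ldots,g_m$ of degree less than $\mu^*(\bd)$. Since $K$ is perfect, it has a basis of the form $hu^q,hv^q$, where $u$ and $v$ are coprime of some degree $k\geq1$ and $u/v$ is separable. Its degree is $qk+\deg h$.

For each $i$ there is a nonzero linear combination $u_i$ of $u$ and $v$ such that $g_i$ divides $hu_i^q$. For $\nu\in B_i$ let $e_\nu$ be the order of $u_i$ at $P_\nu$. Then
$$\deg h\geq\sum_{\nu=1}^N(d_\nu-qe_\nu)_+,\qquad|\be|_i\leq k,\qquad\sum_{i=1}^m(|\be|_i-1)_+\leq2k-2,$$
where the last inequality comes from Lemma \ref{separable}.

The first inequality is preserved if we increase entries of $\be$. We increase them until all $|\be|_i$ are positive, and then further until $\sum_i(|\be|_i-1)=2k-2$, always keeping $|\be|_i\leq k$. This is possible because $m(k-1)\geq2k-2$. Now $\be\in L$ and $\kappa(\be)=k$. So $qk+\deg h\geq\mu^*(\bd)$, a contradiction.
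\end{proof}

\begin{corollary}
\label{muformula}
For general linear forms $\ell_1,\ldots,\ell_N\in Q_1$ we have $\mu(G(\bd))=\mu^*(\bd)$.
\end{corollary}

\begin{proof}
Take first $\ell_\nu=(x-P_\nu y)^{\otimes n}$ with general points $P_\nu$. Theorem \ref{penciltheorem} and Lemma \ref{pencildegree} give $\mu(G(\bd))\geq\mu^*(\bd)$. This inequality says that $Q/(G(\bd))$ vanishes in all degrees greater than $s+1-\mu^*(\bd)$. Like admissibility, this is an open condition on the linear forms, so it holds for general ones. The opposite inequality is Corollary \ref{upperbound}.
\end{proof}

We can now prove the main result. The case $N=m$ of part (2) is due to \cite{kmrr,laclair}.

\begin{theorem}
\label{maintheorem}
Let $K$ be an algebraically closed field of characteristic $p>0$, let $m\geq3$, and let $\ell_1,\ldots,\ell_N$ be general linear forms in $R=K[X_1,\ldots,X_m]$. Consider the Artinian complete intersection
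$$A=R\Big/\Big(\prod_{\nu\in B_1}\ell_\nu^{d_\nu},\ldots,\prod_{\nu\in B_m}\ell_\nu^{d_\nu}\Big)$$
of socle degree $s=|\bd|-m$.
\begin{enumerate}
\item For a general linear form $\ell$, the largest degree in which $A/\ell A$ is nonzero is $(s+\Delta)/2$, where
$$\Delta=\max\{(m-2)(p^a-1)-\td(\bd,p^a\be):\ a\in\NN,\ \be\in L\}.$$
\item The algebra $A$ fails the weak Lefschetz property if and only if there exist $a\in\NN_+$ and $\be\in L$ such that
$$\td(\bd,p^a\be)<(m-2)(p^a-1).$$
\item If the condition in $(2)$ holds, then the weak Lefschetz property fails for every choice of $\ell_1,\ldots,\ell_N$ for which $A$ is Artinian.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{taxicab} we have $2\mu^*(\bd)=s+2-\Delta$, that is, $s+1-\mu^*(\bd)=(s+\Delta)/2$.

Suppose only that $A$ is Artinian and that $\ell$ is general. Then Corollary \ref{upperbound}, applied in $Q=R/(\ell)$, shows that the top degree of $A/\ell A$ is at least $(s+\Delta)/2$. If the $\ell_\nu$ are general, then so are their images in $R/(X_m)$. By Corollary \ref{muformula} the top degree of $A/X_mA$ is then $(s+\Delta)/2$, and by semicontinuity the top degree of $A/\ell A$ is not larger. This proves (1).

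By Lemma \ref{muvswlp}(2) the WLP fails exactly when the top degree of $A/\ell A$ exceeds $s/2$. The exponent $a=0$ does not contribute a positive value to $\Delta$, so the condition in (2) says that $\Delta>0$. This gives (2) and (3).
\end{proof}

\begin{remark}
By \eqref{taxicab} the inequality in (2) implies $2p^a\kappa(\be)\leq s+1$. So only finitely many $a$ and $\be$ have to be tested, and $A$ has the WLP if $p>(s+1)/2$.

The generality assumption cannot be dropped in (2). In characteristic $5$ the ideal $(X_1^4-X_2^4,X_2^4-X_3^4,X_3^4)$ is generated by products of linear forms with exponent vector $(1,1,1,1;1,1,1,1;4)$. This vector has distance at least $2(q-1)$ from $qL$ for every $q$. But the ideal equals $(X_1^4,X_2^4,X_3^4)$, and its quotient fails the WLP because $\td((4,4,4),(5,5,5))=3<4$.
\end{remark}

Adding one more block gives the strong Lefschetz property. For $N=m$ its classification is due to \cite{cook,lundqvistnicklasson}. Let $\|d\|_q$ be the distance from $d$ to the nearest multiple of $q$, and let $M_i=\max\{d_\nu:\nu\in B_i\}$.

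\begin{corollary}
\label{slp}
The algebra $A$ of Theorem \ref{maintheorem} has the strong Lefschetz property if and only if
$$\sum_{\nu=1}^N\|d_\nu\|_q+\sum_{i=1}^m(q-2M_i)_+\geq(m-1)(q-1)$$
for every power $q$ of $p$.
\end{corollary}

\begin{proof}
Let $c\geq1$. By duality and unimodality, $\ell^c$ has maximal rank in all degrees if and only if $\ell^c:A_{k-c}\to A_k$ is injective for $2k\leq s+c$. This is automatic for $c>s$. By Lemma \ref{muvswlp}(1) the condition reads
$$2\mu(F_1,\ldots,F_m,\ell^c)\geq(s+c-1)+2.$$
We apply Corollary \ref{muformula} and \eqref{taxicab} to $Q=R$ and to the vector $(\bd,c)$ with $m+1$ blocks. Let $L'$ be the corresponding subset of $\NN^{N+1}$. Then the condition fails if and only if
$$\td(\bd,q\be)+|c-qe'|<(m-1)(q-1)$$
for some $q$ and some $(\be,e')\in L'$.

Every $\be$ with all $|\be|_i$ positive extends to an element of $L'$ by $e'=|\be|-m+1$, and we may take $c=qe'$. So the strong Lefschetz property holds if and only if $\td(\bd,q\be)\geq(m-1)(q-1)$ for all $q$ and all such $\be$. To minimize this distance we round every $d_\nu$ to a nearest multiple of $q$, rounding up in case of a tie. In a block with $2M_i<q$ we then have to move the largest entry to $q$ instead of $0$, at the additional cost $q-2M_i$.
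\end{proof}

In three variables the generators need not split into linear factors, and the criterion takes the form found by Brenner and Kaid.

\begin{corollary}
\label{threevariables}
Let $f_1,f_2,f_3\in R=K[X_1,X_2,X_3]$ be general forms of degrees $c_1\leq c_2\leq c_3<c_1+c_2$. Let $N=c_1+c_2+c_3$ and $d\geq1$.
\begin{enumerate}
\item If $N$ is even, then $R/(f_1^d,f_2^d,f_3^d)$ has the weak Lefschetz property.
\item If $N$ is odd, then $R/(f_1^d,f_2^d,f_3^d)$ fails the weak Lefschetz property if and only if there exist an odd $u\in\NN$ and an $a\in\NN_+$ with
$$\frac{Nd-1}{Nu-1}>p^a>\frac{Nd+1}{Nu+1}.$$
\end{enumerate}
\end{corollary}

\begin{proof}
Modulo a general linear form the $f_i$ become general binary forms, hence products of general linear forms. By Lemma \ref{muvswlp}(2), Corollary \ref{muformula} and \eqref{taxicab}, the WLP fails if and only if $\td((d,\ldots,d),q\be)<q-1$ for some $q$ and some $\be\in L$. Two different entries of $\be$ already contribute at least $q$ to the distance. So only the vectors $\be=(u,\ldots,u)$ matter. Since $c_3<c_1+c_2$, such a vector lies in $L$ exactly when $Nu$ is odd. Finally, $N|d-uq|<q-1$ is equivalent to the displayed inequalities with $q=p^a$.
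\end{proof}

For $N=3$ and odd $d$ these are the inequalities of \cite[Theorem 2.6(2)]{brennerkaid}. For $N=3$ and even $d$ we have $3|d-uq|\equiv q\pmod 2$. So the condition is equivalent to $3|d-uq|<q$, which is \cite[Theorem 2.6(1)]{brennerkaid}. The next corollary treats equal exponents in any number of variables and complements the case $c=1$ of \cite{kustinvraciu}.

\begin{corollary}
\label{equalexponents}
Let each of $f_1,\ldots,f_m\in R$ be a product of $c\geq2$ general linear forms. Let $N=cm$ and $d\geq1$. Then $R/(f_1^d,\ldots,f_m^d)$ fails the weak Lefschetz property if and only if one of the following conditions holds for some $u\in\NN_+$ and some power $q$ of $p$.
\begin{enumerate}
\item $Nu-m$ is even and $N|d-uq|<(m-2)(q-1)$.
\item $Nu-m$ is odd and $(N-2)|d-uq|+q<(m-2)(q-1)$.
\end{enumerate}
If $m$ is even, the same criterion holds for general forms $f_1,\ldots,f_m$ of degree $c$.
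\end{corollary}

\begin{proof}
Let $\bd=(d,\ldots,d)$ and fix $q$. Since $N\geq2m$, both (1) and (2) imply $|d-uq|<q/2$. If $d<q/2$, then neither condition holds. In this case every block contributes at least $(q-d)+d=q$ to $\td(\bd,q\be)$ for $\be\in L$, so the inequality of Theorem \ref{maintheorem}(2) does not hold either.

Now let $d\geq q/2$ and choose $u\geq1$ with $\epsilon:=|d-uq|\leq q/2$. An entry $e_\nu\neq u$ contributes at least $q-\epsilon\geq\epsilon$ to the distance. Hence $\td(\bd,q\be)$ is at least $N\epsilon$ for all $\be\in L$, and it is at least $(N-2)\epsilon+q$ if $Nu-m$ is odd. These bounds are attained by $(u,\ldots,u)$, where in the second case one entry is changed by $\pm1$ towards $d/q$ (in either direction if $\epsilon=0$). This vector lies in $L$, because the $m\geq3$ numbers $|\be|_i-1$ are nonnegative, have even sum and differ by at most $1$. So the first assertion follows from Theorem \ref{maintheorem}.

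Let $m$ be even, so that (2) does not occur, and let the $f_i$ be general forms. If (1) never holds, then the WLP follows from the first assertion by semicontinuity. Suppose that (1) holds, and let $G$ be the image of $(f_1^d,\ldots,f_m^d)$ modulo a general linear form. The proof of Corollary \ref{upperbound}, with the images of the $f_i$ in place of the linear forms, gives
$$\mu(G)\leq q\,\frac{Nu-m+2}{2}+N(d-uq)_+.$$
By \eqref{taxicab} we get $2\mu(G)<s+2$, so the WLP fails.
\end{proof}

\begin{example}
Let $m=4$ and $c=2$ in Corollary \ref{equalexponents}, so that the ideal is generated by the $d$-th powers of four general quadrics. The WLP fails if and only if $4|d-uq|\leq q-2$ for some $u\geq1$ and some $q$. For small $d$ this happens in the following characteristics.
$$\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&7&8\\ \hline
p&\text{none}&2&3&2&5&2,3,7&2,7&2,3,7
\end{array}$$
\end{example}

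\begin{example}
Let $p$ be odd and $d=(p^a+1)/2$. Then $|d-uq|\geq(q-1)/2$ for all $u\geq1$ and all $q$. Hence the algebras of Corollary \ref{equalexponents} have the WLP for all $m\geq3$ and all $c\geq2$. In contrast, for $c=1$ and $m\geq5$ the WLP holds only for finitely many $d$ in each characteristic \cite{kustinvraciu}.
\end{example}

\begin{example}
Fix $q$ and consider
$$A=R/(X_1^q,\ldots,X_{m-1}^q,\ell_1\cdots\ell_c)$$
with general linear forms $\ell_1,\ldots,\ell_c$. Then $A$ has the WLP if and only if $c>(m-3)(q-1)$. Indeed, a vector $\be$ with all $|\be|_i=1$ has $\td(\bd,q\be)=q+c-2$, which gives the failure for $c\leq(m-3)(q-1)$. Conversely, for any power $q'$ of $p$ and any $\be\in L$ we have
$$\td(\bd,q'\be)\geq(m-1)(q'-q)_++(q'-1)+(c-1).$$
If $c>(m-3)(q-1)$, then the right hand side is at least $(m-2)(q'-1)$.
\end{example}

\end{document}
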